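\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\La}{\Lambda_0(\alpha)}
\newcommand{\su}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The Ces\`aro operator and nuclearity]{The Ces\`aro operator and the nuclearity of power series spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albanese, Bonet and Ricker characterized the nuclearity of a power series space $\La$ of finite type by five spectral properties of the Ces\`aro operator $\sC$. We give a short proof of their theorem. The explicit resolvent matrix and the estimates for its entries are replaced by one inequality, proved by a one-line induction. The same inequality gives the equicontinuity of the resolvent without an extra hypothesis on $\alpha$, and the closedness of the ranges of the operators $(I-\sC)^m$.
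\end{abstract}

\maketitle

\section{Introduction.}

The discrete Ces\`aro operator replaces a sequence by its arithmetic means,
\[
(\sC x)_n:=\frac{x_1+\ldots+x_n}{n},\qquad x\in\C^\N,\ n\in\N.
\]
Its spectrum depends strongly on the space in which it acts. It is a closed disc in $\ell_2$, \cite{BHS}, and in $c_0$, \cite{L}, \cite{R}, whereas in $\C^\N$ it is the set $\Sigma:=\{\frac1m\colon m\in\N\}$ of diagonal entries of the matrix of $\sC$. For weighted $c_0$ spaces see \cite{ABR-c0}.

Albanese, Bonet and Ricker discovered that, among the \textit{power series spaces of finite type} $\La$, the spectrum of $\sC$ detects nuclearity. Their main result, \cite[Propositions 2.8, 2.9, 2.12 and Corollary 2.13]{ABR}, states that for every positive sequence $\alpha_n\uparrow\infty$ the six conditions below are equivalent.
\begin{itemize}
\item[\rm (i)] $\La$ is nuclear.
\item[\rm (ii)] $0\notin\sigma(\sC;\La)$.
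\item[\rm (iii)] $\sigma_{pt}(\sC;\La)=\Sigma$.
\item[\rm (iv)] $\sigma_{pt}(\sC;\La)\setminus\{1\}\neq\emptyset$.
\item[\rm (v)] $\sigma(\sC;\La)=\Sigma$.
\item[\rm (vi)] $\sigma_{pt}(\sC;\La)=\sigma(\sC;\La)$.
\end{itemize}

The difficult implication is (i)$\Rightarrow$(v). Its proof in \cite{ABR} starts from Reade's formula for the matrix of $(\sC-\lambda I)^{-1}$, \cite{R}, and imports from \cite{ABR-c0} estimates for the products $\prod_j(1-\frac1{\lambda j})$ occurring in it. The matrix is then split, transferred to $c_0$ and tested with a continuity criterion, separately for ${\rm Re}\frac1\lambda<1$ and ${\rm Re}\frac1\lambda\geq1$. K{\i}zgut's extension to smooth sequence spaces, \cite{Ki}, follows the same route. The version for duals of power series spaces of infinite type, \cite{ABR-d}, also rests on these products.

The purpose of this note is to show that the resolvent need not be computed. A nuclear space $\La$ absorbs every factor $n^s$, so any polynomial bound for the solution of $(\lambda I-\sC)x=y$ is good enough. Such a bound can be read off from the equation itself: for $\lambda\notin\Sigma\cup\{0\}$ and $s:=2/{\rm dist}(\lambda,\Sigma)$, induction on $n$ gives
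\[
|x_n|\leq s\,n^s\max_{j\leq n}|y_j|,\qquad n\in\N.
\]
This is a discrete inequality of Gronwall type. The idea behind it, to make a Volterra operator small by a change of weight, is classical and is usually associated with Bielecki, \cite{B}. Our contribution is its use here in place of the resolvent formula. The treatment of the point spectrum is essentially that of \cite{ABR}.

The whole proof consists of Lemmas \ref{L.space} and \ref{L.key} and Proposition \ref{P.main}. The only result it quotes is the textbook criterion \eqref{eq.nuc} for nuclearity, which does not involve $\sC$. The rest of the note is supplementary. In Corollary \ref{C.star} and Proposition \ref{P.disc} we obtain the further descriptions of the spectrum given in \cite{ABR}, each with a hypothesis removed. Section 3 recovers the results of \cite{ABR} on iterates and on the ranges of $(I-\sC)^m$.

\section{Continuity and spectrum of $\sC$ on $\La$}

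For a Fr\'echet space $X$ we write $\cL(X)$ for its continuous linear operators. The \textit{spectrum} $\sigma(T;X)$ of $T\in\cL(X)$ is the set of $\lambda\in\C$ for which $\lambda I-T$ has no inverse in $\cL(X)$, and the \textit{point spectrum} $\sigma_{pt}(T;X)$ is the set of eigenvalues of $T$.

Throughout, $\alpha$ is a positive, non-decreasing sequence tending to infinity. Put
\[
w_k(n):=e^{-\alpha_n/k},\qquad p_k(x):=\sup_{n\in\N}w_k(n)|x_n|,\qquad k\in\N.
\]
The Fr\'echet space $\La$ consists of the $x\in\C^\N$ with $\lim_nw_k(n)x_n=0$ for all $k$, and its topology is given by the norms $p_k$. Since $w_k=w_{2k}^2$ and $w_{2k}(n)\to0$, a sequence $x$ lies in $\La$ as soon as all $p_k(x)$ are finite. In particular, $\La$ contains the bounded sequences, and it contains $x$ whenever $|x_n|=O(|y_n|)$ for some $y\in\La$. By \cite[Propositions 28.16 and 29.6]{MV},
\begin{equation}\label{eq.nuc}
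\La\ \text{is nuclear}\iff\lim_{n\to\infty}\frac{\log n}{\alpha_n}=0.
\end{equation}

For $y\in\C^\N$ let $y_n^*:=\max_{j\leq n}|y_j|$. The weights do not increase with $n$, so
\begin{equation}\label{eq.max}
w_k(n)\,y_n^*\leq p_k(y),\qquad k,n\in\N.
\end{equation}
As $|(\sC y)_n|\leq y_n^*$, it follows that $p_k(\sC y)\leq p_k(y)$. Thus $\sC\in\cL(\La)$.

\begin{lemma}\label{L.space}
Let $s>0$ and $v^{(s)}:=(n^s)_n$.
\begin{itemize}
\item[\rm (a)] $\La$ is nuclear if and only if $v^{(s)}\in\La$.
\item[\rm (b)] Let $\La$ be nuclear, $y\in\La$ and $c>0$. If $x\in\C^\N$ satisfies $|x_n|\leq c\,n^sy_n^*$ for all $n$, then $x\in\La$ and
\[
p_k(x)\leq c\,p_{2k}(v^{(s)})\,p_{2k}(y),\qquad k\in\N.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $v^{(s)}\in\La$ exactly when $s\log n-\alpha_n/k$ is bounded above in $n$, for each $k$. This gives $\limsup_n\frac{\log n}{\alpha_n}\leq\frac1{sk}$ for each $k$. Conversely, if $\frac{\log n}{\alpha_n}\to0$, then $s\log n-\alpha_n/k$ is eventually negative. Now use \eqref{eq.nuc}.

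(b) Apply (a) and \eqref{eq.max} to $w_k(n)|x_n|\leq c\cdot w_{2k}(n)n^s\cdot w_{2k}(n)y_n^*$.
\end{proof}

In coordinates, the equation $(\lambda I-\sC)x=y$ reads
\begin{equation}\label{eq.rec}
\Big(\lambda-\frac1n\Big)x_n=y_n+\frac1n\sum_{j<n}x_j,\qquad n\in\N.
\end{equation}
For $\lambda\notin\Sigma$ it therefore has exactly one solution $x\in\C^\N$. For $\lambda=0$ the solution is $-\sC^{-1}y$, where
\begin{equation}\label{eq.inv}
(\sC^{-1}y)_n=ny_n-(n-1)y_{n-1},\qquad y_0:=0.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{L.key}
Let $x,y\in\C^\N$ satisfy $(\lambda I-\sC)x=y$. Let $s>0$ be such that $|\lambda-\frac1n|\geq\frac2s$ for every $n$ with $x_n\neq0$. Then
\[
|x_n|\leq s\,n^sy_n^*,\qquad n\in\N.
\]
\end{lemma}

\begin{proof}
Suppose that the bound holds for all indices $j<n$, which is no restriction if $n=1$. Since $\sum_{j<n}j^s\leq\int_0^nt^s\,dt\leq n^{s+1}/s$, equation \eqref{eq.rec} yields
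\[
\frac2s\,|x_n|\leq y_n^*+\frac{s\,y_n^*}{n}\sum_{j<n}j^s\leq y_n^*+n^sy_n^*\leq2\,n^sy_n^*.\qedhere
\]
\end{proof}

\begin{prop}\label{P.main}
For every $\alpha$, conditions {\rm (i)--(vi)} of the Introduction are equivalent.
\end{prop}

\begin{proof}
(i)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv). By \eqref{eq.rec}, all eigenvalues of $\sC$ lie in $\Sigma$, and an eigenvector for $\frac1m$ is determined by its $m$-th coordinate. The identity
\[
\frac1n\sum_{j=1}^n\binom{j-1}{m-1}=\frac1n\binom nm=\frac1m\binom{n-1}{m-1}
\]
shows that the eigenspace in $\C^\N$ is spanned by $\big(\binom{n-1}{m-1}\big)_n$, whose terms are asymptotic to $n^{m-1}/(m-1)!$. Hence, $\frac1m\in\sigma_{pt}(\sC;\La)$ if and only if $(n^{m-1})_n\in\La$. This always holds for $m=1$. For each $m\geq2$ it is equivalent to (i), by Lemma \ref{L.space}(a).

(i)$\Rightarrow$(v),(vi). Let $\lambda\notin\Sigma$ and $y\in\La$, and let $x\in\C^\N$ be the solution of $(\lambda I-\sC)x=y$. If $\lambda\neq0$, then $|x_n|\leq s\,n^sy_n^*$ with $s:=2/{\rm dist}(\lambda,\Sigma)$, by Lemma \ref{L.key}. If $\lambda=0$, then $|x_n|\leq2n\,y_n^*$ by \eqref{eq.inv}. In either case Lemma \ref{L.space}(b) shows that $x$ lies in $\La$ and depends continuously on $y$. Together with (iii) this gives
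\[
\sigma(\sC;\La)\su\Sigma=\sigma_{pt}(\sC;\La)\su\sigma(\sC;\La).
\]

(v)$\Rightarrow$(ii) and (vi)$\Rightarrow$(ii). Both hold because $\sigma_{pt}(\sC;\La)\su\Sigma$ and $0\notin\Sigma$.

(ii)$\Rightarrow$(i). The bounded sequence $((-1)^n)_n$ lies in $\La$. By (ii), so does its image under $\sC^{-1}$, which is $((-1)^n(2n-1))_n$ by \eqref{eq.inv}. Hence, $(n)_n\in\La$ and Lemma \ref{L.space}(a) applies.
\end{proof}

\begin{remark}\rm
Lemma \ref{L.key} reflects the fact that the part of $\sC$ below the diagonal has norm at most $\frac1{s+1}$ for the norm $\sup_nn^{-s}|x_n|$. The lemma does not refer to $\La$. For instance, the non-increasing weights $a_k$ of a nuclear smooth sequence space of finite type have the property that, given $k$ and $s$, there is $l$ with $\sup_nn^sa_k(n)/a_l(n)<\infty$, \cite[Proposition 5]{Ki}. This can replace Lemma \ref{L.space}(b), so the argument above also proves K{\i}zgut's result that the spectrum of $\sC$ in such a space is contained in $\Sigma$.
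\end{remark}

Let $\sigma^*(T;X)$ denote the complement of the set of all $\lambda\in\C$ having a neighbourhood on which the inverses $(\mu I-T)^{-1}$ exist in $\cL(X)$ and form an equicontinuous family. It is a closed set containing $\sigma(T;X)$. The following identity is proved in \cite[Proposition 2.12(ii)]{ABR} under the additional hypothesis $\inf_n(\alpha_{n+1}-\alpha_n)>0$.

\begin{corollary}\label{C.star}
If $\La$ is nuclear, then $\sigma^*(\sC;\La)=\Sigma\cup\{0\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{P.main}, the closed set $\sigma^*(\sC;\La)$ contains $\ov\Sigma=\Sigma\cup\{0\}$. If $d:={\rm dist}(\lambda,\Sigma)>0$, then Lemma \ref{L.key} applies with the same $s:=4/d$ to all $\mu$ with $|\mu-\lambda|<d/2$. So, Lemma \ref{L.space}(b) gives bounds for $(\mu I-\sC)^{-1}$ which do not depend on $\mu$.
\end{proof}

We turn to the non-nuclear case. Let $D:=\{\lambda\in\C\colon|\lambda-\frac12|<\frac12\}$. Part (a) below contains \cite[Remark 2.19]{ABR}. Part (b) corresponds to \cite[Proposition 2.18]{ABR}, where it is assumed that $\sum_ne^{\alpha_n}n^{-s}<\infty$ for some $s$. An analogue for duals of power series spaces of infinite type is given in \cite{ABR-d}. The recurrence in the proof is familiar from Mercer's theorem, \cite[Chapter V]{H}.

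\begin{prop}\label{P.disc}
\begin{itemize}
\item[\rm (a)] For every $\alpha$ we have $\Sigma\su\sigma(\sC;\La)\su\sigma^*(\sC;\La)\su\ov D$.
\item[\rm (b)] If $\La$ is not nuclear, then $D\cup\{0,1\}\su\sigma(\sC;\La)$, and hence $\sigma^*(\sC;\La)=\ov D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e_m$ be the $m$-th unit vector. For $\lambda=\frac1m$ and $y=e_m$, the first $m$ equations in \eqref{eq.rec} are inconsistent. Hence, $\Sigma\su\sigma(\sC;\La)$.

Now let $\lambda\notin\Sigma\cup\{0\}$, and put $\mu:=1/\lambda$ and $a:={\rm Re}\,\mu$. Then $\lambda\in D$ means $a>1$, and $\lambda\notin\ov D$ means $a<1$. If $(\lambda I-\sC)x=y$ and $u:=\sC x$, then $x=\mu(y+u)$, so \eqref{eq.inv} gives
\begin{equation}\label{eq.u}
(n-\mu)u_n=(n-1)u_{n-1}+\mu y_n,\qquad n\in\N,\quad u_0:=0.
\end{equation}

(a) Let $a<1$ and $K:=|\mu|/(1-a)$. Then $|u_n|\leq Ky_n^*$ for all $n$, by induction, since \eqref{eq.u} and the bound for $u_{n-1}$ imply
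\[
(n-a)|u_n|\leq(n-1)Ky_n^*+(1-a)Ky_n^*=(n-a)Ky_n^*.
\]
By \eqref{eq.max} we get $p_k(x)\leq|\mu|(1+K)p_k(y)$ for all $k$. The constant is locally bounded in $\lambda\notin\ov D$.

(b) The points of $\Sigma\cup\{0\}$ are covered by (a) and Proposition \ref{P.main}. Let $a>1$ and take $y:=e_1$. By \eqref{eq.u}, no $u_n$ with $n\geq1$ vanishes. With $s:=(a-1)/2$ we have, for all large $n$,
\[
\frac{|u_{n-1}|}{|u_n|}=\Big|1-\frac{\mu-1}{n-1}\Big|=1-\frac{2s}{n}+O(n^{-2})\leq\Big(\frac{n-1}{n}\Big)^s.
\]
So, $|u_n|/n^s$ is eventually non-decreasing, and $u\notin\La$ by Lemma \ref{L.space}(a). Hence, $x\notin\La$, that is, $e_1\notin(\lambda I-\sC)(\La)$.
\end{proof}

\section{Iterates of $\sC$ and mean ergodicity.}

An operator $T\in\cL(X)$ is \textit{power bounded} if its powers are equicontinuous. It is \textit{uniformly mean ergodic} if the averages $\frac1n\sum_{m=1}^nT^m$ converge uniformly on bounded sets. Put $\mathbf 1:=(1,1,\ldots)$ and
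\[
X_1:=\{x\in\La\colon x_1=0\},
\]
which is a closed, $\sC$-invariant subspace. The two results of this section are due to Albanese, Bonet and Ricker, \cite[Propositions 3.1, 3.2 and 3.4]{ABR}.

\begin{prop}
For every $\alpha$, the operator $\sC\in\cL(\La)$ is power bounded, and $\sC^mx\to x_1\mathbf 1$ uniformly on bounded subsets of $\La$. In particular, $\sC$ is uniformly mean ergodic.
\end{prop}

\begin{proof}
Power boundedness follows from $p_k(\sC x)\leq p_k(x)$. Fix $k$ and set
\[
\ve_m:=\sup\{p_k(\sC^mz)\colon z\in X_1,\ p_{2k}(z)\leq1\}.
\]
Let $N\geq2$. For $z$ as above and $n>N$ we have $w_k(n)|(\sC^mz)_n|\leq w_{2k}(N)$. On the coordinates $2,\ldots,N$ of elements of $X_1$, the operator $\sC$ acts as a triangular matrix with diagonal $\frac12,\ldots,\frac1N$, and the powers of this matrix tend to $0$. Hence, $\limsup_m\ve_m\leq w_{2k}(N)$ for every $N$, so $\ve_m\to0$. For $x\in\La$, the vector $z:=x-x_1\mathbf 1\in X_1$ satisfies $p_{2k}(z)\leq2p_{2k}(x)$. Therefore
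\[
p_k(\sC^mx-x_1\mathbf 1)=p_k(\sC^mz)\leq2\ve_m\,p_{2k}(x).\qedhere
\]
\end{proof}

\begin{prop}
If $\La$ is nuclear, then $(I-\sC)^m(\La)=X_1$ for every $m\in\N$. In particular, these ranges are closed.
\end{prop}

\begin{proof}
Clearly $(I-\sC)(\La)\su X_1$, so it is enough to show that $X_1\su(I-\sC)(X_1)$. Given $y\in X_1$, put $x_1:=0$ and solve \eqref{eq.rec} with $\lambda=1$ for $x_2,x_3,\ldots$. Since $1-\frac1n\geq\frac12$ for $n\geq2$, Lemma \ref{L.key} applies with $s=4$. Then $x\in X_1$ by Lemma \ref{L.space}(b).
\end{proof}

\end{document}
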